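\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\begin{document}
\title[Harper's theorem for the middle layer]{Cross $t$-intersecting families and Harper's theorem for the middle layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cross intersecting families; Ahlswede--Khachatrian theorem; Vertex isoperimetry; Johnson graph; Shifting}

\begin{abstract}
Given the size of one of two cross $t$-intersecting families of $k$-subsets of $[2k]$, how large can the other be? This is the vertex-isoperimetric problem for the middle layer of the cube. We prove that, for all sufficiently large $k$, a ball of any radius has the smallest neighbourhood among all families of its size, and that balls are the only extremal families. This confirms, at every size at which a ball exists, the middle-layer case of a conjecture recorded by Bollob\'as and Leader; at intermediate sizes that conjecture can fail. The result follows from an inequality for cross $t$-intersecting families that holds for all $t$ and all sizes. For the other layers we prove a Gaussian isoperimetric inequality with the asymptotically best constant.
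\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}k$ be the family of its $k$-subsets. Families $\cA$ and $\cB$ are \emph{cross $t$-intersecting} if every member of $\cA$ meets every member of $\cB$ in at least $t$ elements. By the theorem of Ahlswede and Khachatrian \cite{AK97}, the largest $\cA\subset\binom{[n]}k$ that is cross $t$-intersecting with itself can be taken to be a \emph{threshold family}
\[
 \Big\{F\in\tbinom{[n]}k:\ |F\cap[m]|\geq a\Big\}.
\]
A well-known special case is the $4m$-conjecture of Erd\H os, Ko and Rado, which concerns $2$-intersecting families in the middle layer $n=2k$.

Do threshold families remain optimal when $\cA\neq\cB$? This has mostly been studied for the product of the two sizes or measures. The range in which stars are optimal is treated in \cite{FLST,ZW,WF}, among other papers. Lee, Siggers and Tokushige \cite{LST} went beyond this range for the product measure and large $t$. Bulgakov, Kozachinskiy and Vyalyi \cite{BKV} showed that threshold families always maximize the product up to a factor $n^2$.

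The maximum product describes one point of the trade-off between $|\cA|$ and $|\cB|$. The whole trade-off is an isoperimetric problem. Give $\binom{[n]}k$ the distance $|F\setminus F'|$ of the Johnson graph, and let $\cN(\cA)$ be the family of $k$-sets at distance at most $1$ from some member of $\cA$. Then $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}{n-k}$ are cross $t$-intersecting exactly when the complements of the members of $\cB$ are at distance at least $t$ from $\cA$. For $t=2$ this says that they lie outside $\cN(\cA)$.

In the full cube, balls have the smallest neighbourhoods, by Harper's theorem \cite{Ha66}. For a layer, Bollob\'as and Leader \cite{BL} recorded the conjecture that $|\cN(\cA)|$ is minimized, for given $|\cA|$, by a family lying between two consecutive threshold families with $k\le m\le n-k$; see \cite[Conjecture~1]{CEK}. When $n=2k$ these threshold families are the \emph{balls}
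\[
 \cH_r(C):=\Big\{F\in\tbinom{[2k]}k:\ |F\cap C|\geq k-r\Big\},\qquad |C|=k,
\]
of size $b(r):=\sum_{i=0}^r\binom ki^2$.

Christofides, Ellis and Keevash \cite{CEK} proved that if $\cA$ has density $\alpha$ in $\binom{[n]}k$, then $\cN(\cA)\setminus\cA$ has density at least $\frac15\sqrt{n/(k(n-k))}\,\alpha(1-\alpha)$. This has the right order when $\alpha$ is bounded away from $0$ and $1$. For fixed $k$ and $n\to\infty$, the asymptotic answer follows from Harper's work on Hamming graphs \cite{Ha99}; see \cite{LWZZ}. Exact results in some special cases are given in \cite{DSV}. To our knowledge, the minimum boundary of half of the middle layer has not been determined even asymptotically.

We prove the analogue of Harper's theorem for balls of every radius.

\begin{theorem}\label{thm:balls}
There is an absolute constant $k_0$ such that the following holds for all $k\geq k_0$ and all integers $0\leq r\leq k-2$. If $\cA\subset\binom{[2k]}k$ and $|\cA|\geq b(r)$, then $|\cN(\cA)|\geq b(r+1)$. Equality holds if and only if $\cA$ is a ball of radius $r$.
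\end{theorem}

The theorem can be iterated, so balls also minimize neighbourhoods of every larger radius. In particular, for large odd $k$ it gives the exact concentration function of the middle layer, since then $b(\frac{k-1}2)=\frac12\binom{2k}k$.

To cover all sizes we let the radius be real, as in Lov\'asz's form of the Kruskal--Katona theorem. Put
\[
 L(z):=\binom kz^2=\Big(\frac{k!}{\Gamma(z+1)\Gamma(k-z+1)}\Big)^2,\qquad b(z):=\sum_{j\geq0}L(z-j).
\]
This agrees with the earlier definition at the integers. We will see that for large $k$ the function $b$ increases from $1$ to $\binom{2k}k-1$ on $[0,k-1]$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\geq k_0$ and $2\leq t\leq k$. Let $\cA,\cB\subset\binom{[2k]}k$ be non-empty and cross $t$-intersecting, and write $|\cA|=b(x)$ and $|\cB|=b(y)$ with $x,y\in[0,k-1]$. Then
\[
 x+y\leq k-t.
\]
Equality holds if and only if $\cA=\cH_r(C)$ and $\cB=\cH_{k-t-r}(C)$ for some $k$-set $C$ and some integer $0\le r\le k-t$.
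\end{theorem}

The case $\cA=\cB$, $t=2$, $k=2m$ is the $4m$-conjecture for large $m$.

One might hope to extend Theorem~\ref{thm:balls} by showing that at every size some optimal family lies between two consecutive balls. This is what the conjecture, as formulated in \cite{CEK}, asserts for $n=2k$. It is false.

\begin{example}\label{ex}
Let $\cA=\binom{[k+2]}k\subset\binom{[2k]}k$. Then $|\cA|\sim k^2/2$ and $|\cN(\cA)|\sim k^4/6$. Suppose that $\cH_0([k])\subset\cC\subset\cH_1([k])$ and $|\cC|=|\cA|$. View $\cH_1([k])\setminus\cC$ as a bipartite graph between $[k]$ and its complement. It has $e\sim k^2/2$ edges. The sets at distance $2$ from $[k]$ that are not in $\cN(\cC)$ correspond to its $4$-cycles, of which there are at most $e^2/4$. Hence $|\cN(\cC)|\geq(\frac3{16}-o(1))k^4>|\cN(\cA)|$ for large $k$.
\end{example}

In the other layers our method gives the sharp asymptotic form of the inequality in \cite{CEK}. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

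\begin{theorem}\label{thm:gauss}
For every $\epsilon>0$ there is $c>0$ such that the following holds whenever $1/c\leq k\leq n/2$. If $\cA\subset\binom{[n]}k$ has density $\alpha\in[e^{-ck},1-e^{-ck}]$, then
\[
 |\cN(\cA)\setminus\cA|\geq(2-\epsilon)\sqrt{\frac n{k(n-k)}}\;\phi(\Phi^{-1}(\alpha))\binom nk .
\]
\end{theorem}

The constant $2$ is best possible at every limiting density in $(0,1)$, as threshold families with $m=\lfloor n/2\rfloor$ show by the local limit theorem.

The proofs start from a shifted extremal pair. If it is not a threshold pair, then its symmetry breaks at two different places of the ground set. At each place we make an exchange of the pushing--pulling type introduced by Ahlswede and Khachatrian \cite{AK99}; related exchanges for two families, based on generating sets, appear in \cite{ZW,WF}. We weigh the gain of the exchange against the curvature of the conjectured isoperimetric profile, somewhat as in second variation arguments in geometry \cite{BP}. This shows that at each of the two places the degree sequence drops almost as far as that of a ball does at its single step. No family of the given size can have two such drops.

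Section~\ref{sec:reduce} reduces Theorems~\ref{thm:balls} and~\ref{thm:main} to the case $t=2$. Section~\ref{sec:tools} contains the exchange and an entropy bound. In Section~\ref{sec:setup} we estimate $b$ and divide the proof into three cases, which are settled in Sections~\ref{sec:threshold}--\ref{sec:large}. Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:gauss}, and Section~\ref{sec:end} says what remains open.

\section{Reduction to the case $t=2$}\label{sec:reduce}
Assume Theorem~\ref{thm:main} for $t=2$. We use the identity $b(x)+b(k-1-x)=\binom{2k}k$ from Lemma~\ref{lem:b} below.

Let $|\cA|=b(x)\geq1$ and $\cN(\cA)\neq\binom{[2k]}k$. The complements of the sets outside $\cN(\cA)$ form a non-empty family that is cross $2$-intersecting with $\cA$. So $x\le k-2$, and this family has at most $b(k-2-x)$ members. That is,
\begin{equation}\label{eq:step}
 |\cN(\cA)|\geq b(x+1),\quad\text{with equality only if $\cA$ is a ball.}
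\end{equation}
This gives Theorem~\ref{thm:balls}, because $b(r+1)<\binom{2k}k$ for $r\le k-2$.

Now let $\cA$ and $\cB$ be cross $t$-intersecting with $t\geq3$. Then $\cN(\cA)$ and $\cB$ are cross $(t-1)$-intersecting, so \eqref{eq:step} and induction give $(x+1)+y\leq k-t+1$. If equality holds, then $\cA=\cH_x(C)$ for some $C$. This forces $\cB\subset\cH_{k-t-x}(C)$, and these two families have the same size.

\section{Preliminary tools}\label{sec:tools}

\subsection{Shifting and critical pairs}
A \emph{hole} of $F\subset[n]$ is an element of $[n]\setminus F$. We write $F-j+i$ for $(F\setminus\{j\})\cup\{i\}$. A family $\cA\subset\binom{[n]}k$ is \emph{shifted} if $F-j+i\in\cA$ whenever $j\in F\in\cA$ and $i<j$ is a hole of $F$. Such a family contains, with $F$, every $k$-set $F'$ such that $|F'\cap[z]|\geq|F\cap[z]|$ for all $z$. We then say that $F$ \emph{shifts to} $F'$.

For $i<j$, the $(i,j)$-shift replaces each member $F$ with $F\cap\{i,j\}=\{j\}$ by $F-j+i$, unless this set is already present. Applied to two families at once, it preserves their sizes and the cross $t$-intersecting property. Finitely many shifts make both families shifted; see \cite{Fr87,FLST}.

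Let $N=\binom nk$. Call $(\cA,\cB)$ \emph{separated} if $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}{n-k}$ are non-empty and cross $2$-intersecting. We need a version of the standard argument for undoing a shift.

\begin{lemma}\label{lem:unshift}
Let $n=2k$. If an $(i,j)$-shift turns a separated pair $(\cA,\cB)$ into $(\cH_r(C),\cH_{k-2-r}(C))$, then $(\cA,\cB)$ has the same form, possibly with another centre.
\end{lemma}
\begin{proof}
If the shift changes anything, then $i\in C$ and $j\notin C$. Consider $(k-1)$-sets $E,E'$ that avoid $i$ and $j$ and satisfy $|E\cap C|=k-r-1$ and $|E'\cap C|=r+1$. Exactly one of $E+i$, $E+j$ is in $\cA$, exactly one of $E'+i$, $E'+j$ is in $\cB$, and these choices determine the pair. If $|E\cap E'|=1$, the two choices agree.

This condition says that $(C-i)\setminus E\subset E'$ and that $E\setminus C$ is disjoint from $E'$. Each of these two relations is a copy of the inclusion graph between levels $r$ and $r+1$ of a $(k-1)$-set, which is connected. So the bipartite graph defined by $|E\cap E'|=1$ is connected, and all the choices agree.
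\end{proof}

In the rest of this subsection and in the next, $b$ may be any continuous, strictly increasing function on an interval whose image contains $[1,N-1]$. For a separated pair define $x$ and the \emph{gap} $\psi$ by
\[
 |\cA|=b(x),\qquad N-|\cB|=b(x+\psi).
\]
A separated pair is \emph{critical} if its gap is minimum for the given $n$ and $k$, and both families are shifted. Neither family of a critical pair can be enlarged. Hence the two families are invariant under the same permutations of $[n]$, and $N-|\cB|=|\cN(\cA)|$.

For a critical pair, let $u$ and $v$ be the smallest and the largest $i$ such that the transposition $(i\ i+1)$ does not preserve $\cA$, and put $w=n-v$. Thus $\cA$ is symmetric in the first $u$ positions and in the last $w$ positions. If $u=v$, it is a threshold family. Let $d_i$ be the number of members of $\cA$ that contain $i$, so that $d_1\geq\dots\geq d_n$.

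The map $F\mapsto\{n+1-i:i\notin F\}$ preserves shiftedness, and it takes separated pairs for $k$ bijectively to separated pairs for $n-k$ with the same sizes. It therefore takes a critical pair to a critical pair, which we call its \emph{mirror image}. It interchanges $u$ with $w$, and $d_u-d_{u+1}$ with $d_v-d_{v+1}$.

\subsection{An exchange lemma}
Let $s(F)$ be the number of elements of $F$ in the last $w$ positions.

\begin{lemma}\label{lem:exchange}
Let $(\cA,\cB)$ be critical with $u<v$. There are an integer $0\leq h\leq u-2$, reals $\gamma,\delta>0$ with $\gamma+\delta\leq\psi$, and a non-empty $\cP\subset\cA$ with the following properties. The family $\cP$ is symmetric in the first $u$ and in the last $w$ positions. Its members miss $u+1$ and have exactly $h$ holes in $[u]$. The interval $[x-\gamma,x+\psi+\delta]$ lies in the domain of $b$. Finally, with
\[
 \theta=\frac{h+1}{u+1},\qquad Q(z)=\frac{b(z)-b(z-\gamma)}{b(z+\delta)-b(z)},\qquad q(F)=\frac{u-h}{h+1}\cdot\frac{w-s(F)}{s(F)+1},
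\]
we have
\begin{align}
 |\cP|&=\frac\theta{1-\theta}\big(b(x+\delta)-b(x)\big)\geq b(x)-b(x-\gamma),\label{eq:P}\\
 Q(x)&\leq\frac\theta{1-\theta},\qquad Q(x+\psi)\geq\frac\theta{1-\theta}\Big(1+\frac1{(u+1)\theta(1-\theta)}\Big),\label{eq:Q}\\
 d_u-d_{u+1}&\geq\frac{u+1}u(1-\theta)|\cP|,\label{eq:drop}\\
 \frac1{|\cP|}\sum_{F\in\cP}q(F)&\leq\frac{b(x+\psi)-b(x+\psi-\gamma)}{b(x)-b(x-\gamma)}.\label{eq:q}
\end{align}
\end{lemma}
\begin{proof}
Let $m=u+1$. Divide the $k$-sets into classes according to $F\setminus[m]$, and call a class \emph{split} if $\cA$ contains some but not all of it. By symmetry in $[u]$ and shiftedness, $\cA$ then contains exactly the members of the class that miss $m$. Define split classes for $\cB$ in the same way.

By the choice of $u$, the family $\cA$ has a split class. Let its members have $h+1$ holes in $[m]$. Let $\cX$ be the union of all split classes of $\cA$ with $h+1$ holes in $[m]$, and let $\cY$ be the union of all split classes of $\cB$ with $h+2$ elements in $[m]$. Put $\cP=\cX\cap\cA$.

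Suppose that $F\in\cX\setminus\cA$, $G\in\cB$ and $|F\cap G|\leq1$. We claim that $G\in\cY$. For every hole $a\in[u]$ of $F$, the set $F_a=F-m+a$ is in $\cA$. Hence $a\in G$, $m\notin G$, and $F\cap G$ is a single element $e$. If $e>m$, then $G-e+m\in\cB$ meets $F_a$ only in $a$, which is impossible. So $e\leq u$ and $|G\cap[m]|=h+2$. Also $G-a+m$ meets $F_a$ only in $e$, so it is not in $\cB$. This proves the claim.

Since $\cA$ cannot be enlarged, $\cY\neq\emptyset$, and so $h+2\leq u$. The claim holds equally with the roles of the two families reversed. As $v\geq m$, each family has a member that contains $m$, and such a member lies in no split class. Therefore
\[
 (\cA\cup\cX,\ \cB\setminus\cY)\quad\text{and}\quad(\cA\setminus\cX,\ \cB\cup\cY)
\]
are separated pairs. Moreover $\cA\cup\cX$ and $\cB\cup\cY$ are cross $1$-intersecting, because two added sets share $m$. So their sizes sum to at most $N$.

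Define $\gamma,\delta>0$ by $|\cA\cup\cX|=b(x+\delta)$ and $N-|\cB\cup\cY|=b(x+\psi-\gamma)$. Then $\gamma+\delta\leq\psi$. Both new pairs have gap at least $\psi$, so $x-\gamma$ and $x+\psi+\delta$ are in the domain of $b$, and
\[
 |\cA\setminus\cX|\leq b(x-\gamma),\qquad N-|\cB\setminus\cY|\geq b(x+\psi+\delta).
\]
Now $|\cP|=\theta|\cX|$, which gives \eqref{eq:P} and the first part of \eqref{eq:Q}. Likewise $|\cY\setminus\cB|=\theta'|\cY|$ with $\theta'=\theta+1/m$. This gives $Q(x+\psi)\geq\theta'/(1-\theta')$, and the second part of \eqref{eq:Q} follows.

The difference $d_u-d_{u+1}$ counts the members of $\cA$ that leave $\cA$ under the transposition $(u\ u+1)$. These include all members of $\cP$ that contain $u$, which proves \eqref{eq:drop}.

For \eqref{eq:q}, take $F\in\cP$, an element $a\in F\cap[u]$ and a hole $e>v$ of $F$. Let $G$ be the complement of $F-a+e$. Then $G\notin\cB$ and $|G\cap[m]|=h+2$. Choose $a'\in F\cap[u]$ with $a'\ne a$, and suppose that $G-m+a'\notin\cB$. Since $\cB$ cannot be enlarged, $\cA$ has a member at distance at most $1$ from $F'=F-a-a'+m+e$. But $\cA$ is closed under moving any element to a hole in $[u]$, and under moving an element larger than $v$ to any hole. So $\cA$ contains $F'-e+a'=F-a+m$, contrary to $F\in\cP$. Thus the class of $G$ is split, and $G\in\cY\setminus\cB$.

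Each $F$ with $s(F)=s$ has $(u-h)(w-s)$ choices of $(a,e)$. Each $G$ determines $s$ and arises from at most $(h+1)(s+1)$ triples $(F,a,e)$. Hence
\[
 \sum_{F\in\cP}q(F)\leq|\cY\setminus\cB|=b(x+\psi)-b(x+\psi-\gamma),
\]
and \eqref{eq:q} follows from \eqref{eq:P}.
\end{proof}

\subsection{An entropy bound}
Logarithms are natural, $H(p)=-p\log p-(1-p)\log(1-p)$, and $z_+=\max\{z,0\}$. In the next proof we compare a set with a broken line, in the spirit of Frankl's random walk method \cite{Fr87}.

\begin{lemma}\label{lem:entropy}
Fix $K>0$, let $k$ be large, and let $u,w\ge1$ with $u+w\leq2k$. Let $\cA\subset\binom{[2k]}k$ be non-empty, shifted, and symmetric in the first $u$ and in the last $w$ positions. Suppose that at least $k^{-K}|\cA|$ of its members have $h$ holes in $[u]$ and $s$ elements in the last $w$ positions. If $p_1,p_2\in[0,1/2)$ satisfy
\[
 p_1u\leq(h-\sqrt h\log k)_+,\qquad p_2w\leq(s-\sqrt s\log k)_+,
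\]
then
\[
 \log|\cA|\geq2k\,\frac{(1-2p_2)H(p_1)+(1-2p_1)H(p_2)}{(1-2p_1)+(1-2p_2)}-O(\log k).
\]
\end{lemma}
\begin{proof}
Let $F$ be uniform in $\cA$. Fix $z\geq u$ and condition on $F\setminus[z]$. Then $F\cap[z]$ is uniform in a shifted family of sets of one size. By double counting, the proportion of the sets with $i$ holes in $[u]$ that lie in this family is non-increasing in $i$. So the number of holes of $F$ in $[u]$ is stochastically at most a hypergeometric variable $X$. If $F$ has fewer than $p_1z$ holes in $[z]$, then $X$ has mean $\mu\le p_1u\le h-\sqrt h\log k$. The Chernoff bound $\Pr(X\geq\mu+a)\leq\exp(-a^2/(2\mu+2a/3))$, see \cite[Theorem~2.10]{JLR}, then gives $\Pr(X\geq h)\leq\exp(-\frac12\log^2k)$.

The same argument applies at the other end. By a union bound, some $F\in\cA$ with the given $h$ and $s$ has at least $p_1z$ holes in $[z]$ for every $z\geq u$, and at least $p_2z$ elements in the last $z$ positions for every $z\geq w$. Using the symmetry, move its holes in $[u]$ to the front and its elements in the last $w$ positions to the back. Then
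\[
 |F\cap[z]|\leq\min\{(1-p_1)z,\ k-p_2(2k-z)\}\qquad\text{for all }z.
\]

The two lines meet at $z_0=k(1-2p_2)/(1-p_1-p_2)$. Put
\[
 h_0=\lfloor p_1z_0\rfloor,\quad s_0=\lfloor p_2(2k-z_0)\rfloor,\quad z_1=k+h_0-s_0,\quad z_2=2k-z_1.
\]
Since $k-s_0\geq(1-p_1)z_0$, we have $h_0/z_1\leq p_1$. Similarly $s_0/z_2\leq p_2$. Every arrangement of $h_0$ holes in $[z_1]$ has a cyclic rotation in which every initial segment has hole density at most $h_0/z_1$. The same is true of final segments for $s_0$ elements in the last $z_2$ positions. The set $F$ shifts to every $k$-set made of two such rotations. Thus $|\cA|\geq\binom{z_1}{h_0}\binom{z_2}{s_0}/(2k)^2$. By Stirling's formula, the logarithm of this is $z_0H(p_1)+(2k-z_0)H(p_2)-O(\log k)$.
\end{proof}

\section{Setup for the proof of Theorem~\ref{thm:main}}\label{sec:setup}
From here to the end of Section~\ref{sec:large} we have $n=2k$, and $b$ is the function defined in the introduction. Asymptotic notation refers to $k\to\infty$.

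\subsection{Basic asymptotics}
We have
\begin{equation}\label{eq:ratio}
 L(z-1)=\Big(\frac z{k+1-z}\Big)^2L(z).
\end{equation}
So the series for $b$ converges locally uniformly, and $b$ is entire. Let $E(z)=z/(1-e^{-z})$.

\begin{lemma}\label{lem:b}
Fix $0<c\leq1/10$, and let $k$ be large.
\begin{enumerate}
\item[(a)] For real $x$ we have $b(x)+b(k-1-x)=\sum_{j\in\mathbb Z}L(x+j)=N$.
\item[(b)] For $0\leq z\leq k^{1/10}+2$ we have
\[
 b(z)=(1+O(k^{-4/5}))L(z),\quad(\log b)'(z)\geq\log k,\quad-(\log b)''(z)=\Theta\Big(\frac1{z+1}\Big).
\]
\item[(c)] Let $k^c\leq x\leq k/2$, $p=x/k$ and $S=2\log\frac{1-p}p$. Then $b'(x)\sim L(x)E(S)$, and for real $|\xi|\leq2$,
\[
 b'(x+\xi)=(1+O(1/x))\,b'(x)e^{S\xi},\qquad-(\log b')''(x+\xi)=\frac{2+O(x^{-1/2})}{kp(1-p)}.
\]
\end{enumerate}
In particular, $b$ increases strictly from $1$ to $N-1$ on $[0,k-1]$.
\end{lemma}
\begin{proof}
(a) The first equality holds because $L(z)=L(k-z)$. The classical formula $\binom kz=\frac1{2\pi}\int_{-\pi}^\pi(1+e^{i\omega})^ke^{-iz\omega}\,d\omega$ follows from the case $k=0$ by Pascal's rule. Parseval's identity now gives $\sum_jL(x+j)=\frac1{2\pi}\int_{-\pi}^\pi|1+e^{i\omega}|^{2k}\,d\omega=N$.

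(b) For complex $z$ with $|z|\leq0.4k$ and $i\geq0$ we have $\frac{|z-i|}{|k+1-z+i|}\leq\frac{0.4k+i}{0.4k+i+1}$. So \eqref{eq:ratio} gives
\begin{equation}\label{eq:crude}
 |b(z)|=O(k)|L(z)|\qquad(|z|\leq0.4k).
\end{equation}
Hence $b(z)=L(z)+b(z-1)=(1+O(k^{-4/5}))L(z)$ for $|z|\leq k^{1/10}+3$. By Cauchy's estimates on discs of radius $1/2$, the first two derivatives of $\log b$ and $\log L$ differ by $O(k^{-4/5})$ in the stated range. Finally,
\[
 \Lambda(z):=(\log L)'(z)=2\Psi(k-z+1)-2\Psi(z+1),
\]
where $\Psi$ is the digamma function, and (b) follows from the usual estimates for $\Psi$ and $\Psi'$.

(c) Let $z$ be complex with $|z-x|\leq\sqrt x$, and let $J=\lfloor x/3\rfloor$. For $\zeta$ within distance $1$ of the segment from $z-J$ to $z$,
\[
 \Lambda(\zeta)=2\log\frac{k-\zeta}\zeta+O(1/x),\qquad\Lambda'(\zeta)=-\frac{2k}{\zeta(k-\zeta)}+O(1/x^2).
\]
So $\Lambda(\zeta)$ is within $o(1)$ of the half-line $[0,\infty)$. There the functions $E'(\Lambda)$, $e^{-\Lambda}$ and $e^{-\Lambda}E(\Lambda)$ are bounded. Put $f=L\cdot E(\Lambda)$. For $\zeta=z-j$ with $0\le j<J$ we have $L(\zeta-1)=(1+O(1/x))L(\zeta)e^{-\Lambda(\zeta)}$, and so
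\[
 f(\zeta)-f(\zeta-1)=L'(\zeta)+O(|L(\zeta)|/x).
\]
Summing over $j$ gives
\[
 f(z)-f(z-J)=b'(z)-b'(z-J)+O\Big(\frac1x\sum_{j<J}|L(z-j)|\Big).
\]
By \eqref{eq:ratio} we have $|L(z-j)|\leq|L(z)|\exp(O(j/\sqrt x)-j^2/x)$ for $j\leq J$. So the error term is $O(x^{-1/2}|L(z)|)$. Using also \eqref{eq:crude} and Cauchy's estimate, $f(z-J)$ and $b'(z-J)$ have modulus at most $k^{O(1)}e^{-x/10}|L(z)|$. Since $\Lambda(z)=S+O(x^{-1/2})$ and $E(S)\ge1$, we obtain
\[
 b'(z)=(1+O(x^{-1/2}))L(z)E(S)\qquad(|z-x|\leq\sqrt x).
\]
By Cauchy's estimates, the first two derivatives of $\log(b'/L)$ at $x+\xi$ are $O(1/x)$ and $O(x^{-3/2})$. This proves (c).

By (b) and (c) we have $b'>0$ on $[0,k/2]$, and (a) gives the last assertion.
\end{proof}

\subsection{Initial reductions and definition of cases}
A separated pair with sizes $b(x)$ and $b(y)$ has gap $\psi=k-1-x-y$. The pairs $(\cH_r(C),\cH_{k-2-r}(C))$ have gap $1$. It suffices to show that, for large $k$, every critical pair has $u=v=k$. Indeed, such a pair is a pair of balls, so the minimum gap is $1$. Any pair with gap $1$ can then be shifted to a critical pair, and Lemma~\ref{lem:unshift} gives the case of equality.

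\medskip\noindent
{\bf Setup.} We assume the following for an infinite sequence of values of $k$, and seek a contradiction.
\begin{itemize}
\item $(\cA,\cB)$ is critical, so $\psi\leq1$, and $(u,v)\neq(k,k)$.
\item $|\cA|\leq|\cB|$, so $x<k/2$.
\item If $u<v$, then $h,\gamma,\delta,\theta,\cP,Q,q$ are as in Lemma~\ref{lem:exchange}.
\end{itemize}

\medskip
Let $c>0$ be the absolute constant chosen in Section~\ref{sec:large0}. Passing to a subsequence, we are in one of three cases: the \emph{threshold case} $u=v\ne k$; the case of \emph{small radius}, where $u<v$ and $x\leq k^c$; or the case of \emph{large radius}, where $u<v$ and $x>k^c$.

\section{The threshold case}\label{sec:threshold}
Suppose that $u=v\neq k$. Let $h$ be the largest number of holes in $[u]$ of a member of $\cA$. Put $s=h+k-u\neq h$ and $\tau_i=\binom u{h+i}\binom w{s+i}$. Then $\tau_i>0$ exactly when $-\min\{h,s\}\leq i\leq k-\max\{h,s\}$, and $\tau_2>0$ because $\cB\neq\emptyset$. From $|\cA|=b(x)$ and Lemma~\ref{lem:b}(a) we get
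\begin{equation}\label{eq:sums}
 \sum_{i\leq0}\tau_i=\sum_{i\leq0}L(x+i),\qquad\sum_{i\geq1}\tau_i=\sum_{i\geq1}L(x+i).
\end{equation}
Also $\tau_1=|\cN(\cA)\setminus\cA|\leq L(x+1)$, since $\psi\leq1$.

Let $\omega(z)=\log\frac{k-z}{z+1}$ for $-1<z<k$, and consider
\[
 f(\xi)=\omega(h+\xi)+\omega(s+\xi)-2\omega(x+\xi)
\]
on the open interval $I\ni0$ on which it is defined. For integers $i\in I$,
\[
 \frac{\tau_{i+1}}{L(x+i+1)}=e^{f(i)}\frac{\tau_i}{L(x+i)}.
\]
We have $\omega'=-(2+2\cosh\omega)/(k+1)$. Since $\cosh$ is strictly convex and $h\neq s$, it follows that $f'<0$ at every zero of $f$.

Suppose that $f(0)<0$. Then $f<0$ to the right of $0$. This forces $x\leq\max\{h,s\}$, as otherwise $f\to+\infty$ at the right end of $I$. Hence $\tau_i\leq L(x+i)$ for all $i\geq1$, with strict inequality for $i=2$. This contradicts \eqref{eq:sums}.

Suppose that $f(0)\geq0$. Then $f>0$ to the left of $0$, and in the same way $x\geq\min\{h,s\}$. Hence $\tau_i\leq L(x+i)$ for all $i\leq0$, and by \eqref{eq:sums} equality holds throughout. Since $L$ vanishes only at integers, $x$ is an integer. The first non-zero terms of the two sequences are then $\binom{k+|h-s|}{|h-s|}>1$ and $L(0)=1$, a contradiction.

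\section{Small radius}\label{sec:large0}
Suppose that $u<v$ and, to begin with, only that $x\leq k^{1/10}$. Put $f(z)=z\log k-\log\Gamma(z+1)$. By Lemma~\ref{lem:b}(b) we have $|\cA|\sim e^{2f(x)}$, and in particular $|\cA|\leq2k^{2x}$.

A member of $\cP$, with its $h$ holes in $[u]$ moved to the front, shifts to every $k$-subset of $[k+h]$. So $\binom{k+h}h\leq2k^{2x}$, which gives $h\leq3x+1$. The same argument in the mirror image gives $s(F)\leq3x+1$ for all $F\in\cA$.

\begin{claim}
There is an absolute constant $c_0\in(0,1]$ such that $\delta\geq c_0$.
\end{claim}
\begin{proof}
By \eqref{eq:Q} we have $Q(x+\psi)/Q(x)\geq1+1/(h+1)\geq1+1/(3x+2)$. Write
\[
 Q(z)=\frac{1-b(z-\gamma)/b(z)}{e^{g(z)}-1},\qquad g(z)=\log b(z+\delta)-\log b(z).
\]
For $x\le z\le x+\psi$, Lemma~\ref{lem:b}(b) shows that the numerator is decreasing, that $g\geq\delta\log k$, and that $|g'|=O(\delta/(x+1))$. Therefore
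\[
 (\log Q)'\leq|g'|\Big(1+\frac1g\Big)=O\Big(\frac{\delta+1/\log k}{x+1}\Big).
\]
Comparing the two bounds proves the claim.
\end{proof}

Set $c=c_0/10$, and assume from now on that $x\leq k^c$.

\begin{claim}
Both $u$ and $w$ are $(1+O(k^{-8c}))k$.
\end{claim}
\begin{proof}
By \eqref{eq:P} we have $|\cP|\geq\theta(k^{c_0}-1)|\cA|\geq k^{c_0-1}|\cA|/4$. Every position $i>u$ is a hole of at least $|\cP|$ members of $\cA$, since $d_i\le d_{u+1}$. On the other hand, a member with $r$ holes in $[k]$ shifts to $[k-r]\cup\{k+1,\dots,k+r\}$, and hence to at least $\binom{2r}r\ge2^r$ sets. So $r=O(k^c\log k)$. Counting holes in $[k]$ gives $k-u\leq O(k^{1-c_0+c}\log k)\leq k^{1-8c}$. The mirror image gives the same bound for $k-w$, and $u+w<2k$.
\end{proof}

By \eqref{eq:q} and the concavity of $\log b$, some $F\in\cP$ satisfies
\[
 q(F)\leq\frac{b(x+1)}{b(x)}=(1+O(k^{-4/5}))\frac{k^2}{(x+1)^2}.
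\]
Let $s=s(F)$ and $z_0=\sqrt{(h+1)(s+1)}-1$. By the last claim, $z_0\geq x-O(k^{-7c})$.

On $[0,\sqrt k]$ we have $0<f'=O(\log k)$, and the function $(z+1)f'(z)=(z+1)(\log k-\Psi(z+1))$ is increasing. So $f$ is a convex function of $\log(z+1)$ there, and
\[
 f(h)+f(s)\geq2f(z_0)\geq2f(x)-o(1).
\]
By the symmetry of $\cP$,
\[
 |\cP|\geq\binom uh\binom ws\sim e^{f(h)+f(s)}\geq(1-o(1))|\cA|.
\]
Thus $d_{u+1}=o(|\cA|)$. The mirror image gives $d_v=(1-o(1))|\cA|$. This contradicts $d_{u+1}\geq d_v$.

\section{Large radius}\label{sec:large}
Suppose that $u<v$ and $k^c<x<k/2$. Put $p=x/k$ and $S=2\log\frac{1-p}p$. Passing to a subsequence, we may assume that either $p\to1/2$ or $p\leq1/2-\Omega(1)$.

Let $D$ be the distance between the barycentres of the intervals $[-\gamma,0]$ and $[0,\delta]$ with respect to the weight $e^{S\xi}$. It increases with $\gamma$ and with $\delta$, and it equals $\delta$ when $\gamma=\delta$. So $D\leq\max\{\gamma,\delta\}$.

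The derivative $(\log Q)'(z)$ is the mean of $(\log b')'$ on $[z-\gamma,z]$ minus its mean on $[z,z+\delta]$, both taken with weight $b'$. By Lemma~\ref{lem:b}(c), for $x\leq z\leq x+\psi$ it equals $(2+O(x^{-1/2}))D/(kp(1-p))$, which is $O(1/x)$. Since $\psi\leq1$, the two inequalities in \eqref{eq:Q} give
\begin{gather}
 2D(u+1)\theta(1-\theta)\geq(1-O(x^{-1/2}))\,kp(1-p),\label{eq:A}\\
 \frac\theta{1-\theta}=(1+O(1/x))\frac{1-e^{-S\gamma}}{e^{S\delta}-1}.\label{eq:B}
\end{gather}

\subsection{The density of holes}
Let $\eta=x^{-1/4}\log k$, and note that $\eta S=o(1)$.

\begin{lemma}\label{lem:theta}
If $p\leq1/2-\Omega(1)$, then $\theta=(1+O(\eta))p$.
\end{lemma}
\begin{proof}
Since $|\cA|\leq(k+1)L(\lceil x\rceil)$, we have $|\cA|\le k^{O(1)}b'(x)$ and
\begin{equation}\label{eq:size}
 \log|\cA|\leq2kH(p)+O(\log k).
\end{equation}
By \eqref{eq:A} we have $h=\Omega(x)$ and $\max\{\gamma,\delta\}=\Omega(p)$. So \eqref{eq:P} gives $|\cP|\geq k^{-O(1)}|\cA|$. By \eqref{eq:q}, the mean of $q$ on $\cP$ is at most $(1+O(1/x))e^S$. Markov's inequality and the pigeonhole principle now give an $s$ such that at least $k^{-O(1)}|\cA|$ members $F\in\cP$ have $s(F)=s$, and
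\begin{equation}\label{eq:slope}
 \frac{u-h}{h+1}\cdot\frac{w-s}{s+1}\leq(1+O(1/x))\Big(\frac{1-p}p\Big)^2.
\end{equation}

Put $p_1=(h-\sqrt h\log k)_+/u$ and $p_2=(s-\sqrt s\log k)_+/w$. We first find their order. For every $p'\in[0,1/2)$ with $p'\leq p_1$, Lemma~\ref{lem:entropy} with parameters $(p',0)$ and \eqref{eq:size} give
\[
 H(p')\leq(2-2p')\big(H(p)+O(k^{-1}\log k)\big).
\]
As $H(p)\le\log2-\Omega(1)$, it follows that $p_1\leq1/2-\Omega(1)$. It also follows that $H(p_1)\le3H(p)$, so $p_1=O(p)$. Both conclusions hold for $p_2$ as well.

From $h=\Omega(x)$ and $p_1=O(p)$ we get $u=\Omega(k)$ and $p_1=\Theta(p)$. The same argument in the mirror image gives $w=\Omega(k)$. Then $p_2<1/2$ gives $w-s=\Omega(k)$, and \eqref{eq:slope} gives $s=\Omega(x)$. So $p_2=\Theta(p)$. Moreover, $p_1$ and $p_2$ agree with $h/u$ and $s/w$ up to factors $1+O(x^{-1/2}\log k)$.

Define $a,a_1,a_2>0$ by $1-2p=\tanh a$ and $1-2p_i=\tanh a_i$. Then $e^{2a}=(1-p)/p$ and $a_i=a+O(1)$, and \eqref{eq:slope} becomes
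\begin{equation}\label{eq:asum}
 a_1+a_2-2a\leq O(x^{-1/2}\log k).
\end{equation}
For $\xi>0$ let
\[
 \kappa(\xi)=\frac{H(\frac{1-\tanh\xi}2)-H(p)}{\tanh\xi}=\big(\log(2\cosh\xi)-H(p)\big)\coth\xi-\xi.
\]
Lemma~\ref{lem:entropy} with parameters $(p_1,p_2)$ and \eqref{eq:size} give
\begin{equation}\label{eq:kappa}
 \kappa(a_1)+\kappa(a_2)\leq O(k^{-1}\log k).
\end{equation}
We have $\kappa(a)=0$, and $\kappa'(a)=-2a/\sinh2a$ is negative and $O(p\log k)$. Since $2\log\cosh\xi\geq\tanh^2\xi$,
\[
 \kappa''(\xi)=\frac{2(\log(2\cosh\xi)-H(p))\coth\xi-\tanh\xi}{\sinh^2\xi}\geq\frac{2(\log2-H(p))}{\sinh^2\xi}.
\]
This is $\Omega(p)$ for $\xi\leq a+O(1)$. Taylor's theorem, with \eqref{eq:asum} and \eqref{eq:kappa}, yields
\[
 p(a_1-a)^2=O(k^{-1}\log k+p\,x^{-1/2}\log^2k).
\]
Hence $a_1=a+O(\eta)$, and the lemma follows.
\end{proof}

\subsection{Two drops in the degree sequence}

\begin{lemma}\label{lem:drops}
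We have $u\sim k$ and $w\sim k$. Each of $d_u-d_{u+1}$ and $d_v-d_{v+1}$ is at least $(1-o(1))(1-p)^2L(x)$.
\end{lemma}
\begin{proof}
We show that $u,w\sim k$, that $\theta\sim p$, and that
\begin{equation}\label{eq:half}
 |\cP|\geq(1-o(1))\,b'(x)\,\frac{1-e^{-S/2}}S.
\end{equation}

First let $p\to1/2$. Then $S\to0$, so $2D\sim\gamma+\delta\leq1$. Since $\theta(1-\theta)\leq1/4$, inequality \eqref{eq:A} gives $u\geq(1-o(1))k$. The mirror image gives the same for $w$, and $u+w<2k$, so $u,w\sim k$. Now \eqref{eq:A} forces $\theta\to1/2$ and $\gamma+\delta\to1$, and \eqref{eq:B} gives $\gamma\to1/2$. So \eqref{eq:half} follows from \eqref{eq:P}.

Next let $p\leq1/2-\Omega(1)$, so that $S=\Omega(1)$. By Lemma~\ref{lem:theta} and \eqref{eq:B},
\[
 \frac{1-e^{-S\gamma}}{e^{S\delta}-1}=(1+O(\eta))e^{-S/2}.
\]
If $\gamma\leq\delta$, the left side is at most $e^{-S\delta}$, so $\delta\leq1/2+O(\eta)$. If $\gamma\geq\delta$, it is at least $e^{-S\delta}$, so $\gamma\leq1-\delta\leq1/2+O(\eta)$. In both cases $D\leq1/2+O(\eta)$, and \eqref{eq:A} gives $u\geq(1-O(\eta))k$. As before, it follows that $u$ and $w$ are $(1+O(\eta))k$. Now \eqref{eq:A} shows that $\gamma$ or $\delta$ is at least $1/2-O(\eta)$. For $\gamma$, the inequality in \eqref{eq:P} gives \eqref{eq:half}. For $\delta$, the equality in \eqref{eq:P} gives it, because $\theta/(1-\theta)\sim e^{-S/2}$ and $\eta S=o(1)$.

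By Lemma~\ref{lem:b}(c), the right side of \eqref{eq:half} is asymptotic to $L(x)/(1+e^{-S/2})=(1-p)L(x)$. So \eqref{eq:drop} gives the bound on $d_u-d_{u+1}$. The mirror image gives the other bound.
\end{proof}

To finish, consider
\[
 W:=\sum_{F\in\cA}\big(2|F\cap[k]|-k\big)=\sum_{j=1}^{2k-1}\min\{j,2k-j\}(d_j-d_{j+1}).
\]
All terms on the right are non-negative. Since $u\neq v$, Lemma~\ref{lem:drops} gives
\begin{equation}\label{eq:W}
 W\geq(2-o(1))\,k(1-p)^2L(x).
\end{equation}

Let $r=\lfloor x\rfloor$ and $\xi=x-r$. The ball $\cH_r([k])$ consists of exactly those $F$ for which $2|F\cap[k]|-k\geq k-2x$. Also $\sum_{i\leq r}(k-2i)\binom ki^2=k\binom{k-1}r^2$. Therefore
\[
 W\leq k\binom{k-1}r^2+(k-2x)\big(b(x)-b(r)\big).
\]
Here $\binom{k-1}r^2\sim(1-p)^2L(x)e^{-S\xi}$ and $k-2x=k(1-p)^2(1-e^{-S})$. By Lemma~\ref{lem:b}(c),
\[
 b(x)-b(r)=(1+o(1))L(x)\frac{1-e^{-S\xi}}{1-e^{-S}}.
\]
So $W\leq(1+o(1))\,k(1-p)^2L(x)$, contradicting \eqref{eq:W}.

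All three cases are impossible, and Theorems~\ref{thm:balls} and~\ref{thm:main} are proved.

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}
Let $\sigma^2=k(n-k)/(4n)$. Fix a small $\eta>0$, and put $M=\eta\sigma$ and $\ell=(1-\eta)/\sigma$. In this section implicit constants are absolute, and $o(1)$ refers to $\sigma\to\infty$.

Let $V(z)=z^2/2$ for $|z|\leq M$, and $V(z)=M|z|-M^2/2$ otherwise. Let $g=e^{-V}/K$ be the corresponding probability density, so that $K\to\sqrt{2\pi}$, and let $G$ be its distribution function. On an interval of length $3\ell$, the density $g$ varies by a factor $1+O(\eta)$. We apply Section~\ref{sec:tools} with $b=NG$.

\begin{lemma}\label{lem:gauss}
If $\eta$ is small and $\sigma$ is large in terms of $\eta$, then every separated pair has gap greater than $\ell$.
\end{lemma}
\begin{proof}
Suppose that a critical pair has $\psi\leq\ell$. Interchanging the two families, and $k$ with $n-k$, changes neither $\sigma$ nor the gap. So we may assume that $x\leq0$.

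First let $u=v$. Let $h$ be the largest number of holes in $[u]$ of a member of $\cA$, and let $\tau_i$ be the probability that a random $k$-set has $h+i$ holes in $[u]$. Let $g_i=G(x+i\ell)-G(x+(i-1)\ell)$. The two sequences have equal sums over $i\leq0$ and over $i\geq1$, and $0<\tau_1\leq g_1$. In the interior of the support of $\tau$ we have $\tau_i^2/(\tau_{i-1}\tau_{i+1})=\prod_{j=1}^4(1+1/a_j)$, where $a_1,\dots,a_4$ count the elements and the holes inside and outside $[u]$. By convexity this is at least
\[
 \Big(1+\frac2k\Big)^2\Big(1+\frac2{n-k}\Big)^2=e^{(1-o(1))/\sigma^2}>e^{\ell^2}.
\]
On the other hand $g(z)^2\leq e^{\ell^2}g(z-\ell)g(z+\ell)$, so $g_i^2\leq e^{\ell^2}g_{i-1}g_{i+1}$ by the Cauchy--Schwarz inequality. Thus $\tau_i/g_i$ is unimodal. Hence $\tau_i\leq g_i$ for all $i\leq1$ or for all $i\geq1$. Since $\tau$ has finite support and every $g_i$ is positive, this contradicts the equality of the sums.

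Now let $u<v$, and apply Lemma~\ref{lem:exchange}. By \eqref{eq:Q}, the function $Q$ is not constant on $[x,x+\psi]$. Since $V$ is linear to the left of $-M$, this forces $x\geq-M-1$. As $V'$ is $1$-Lipschitz, the computation that led to \eqref{eq:A} gives $(\log Q)'\leq(1+O(\eta))(\gamma+\delta)/2$ on $[x,x+\psi]$. So by \eqref{eq:Q},
\[
 (u+1)\theta(1-\theta)\geq(2-O(\eta))\frac\sigma{\gamma+\delta}.
\]
By \eqref{eq:P} we have $|\cP|/\theta\geq b(x+\delta)-b(x-\gamma)\geq(1-O(\eta))(\gamma+\delta)Ng(x)$. Hence \eqref{eq:drop} gives
\[
 u(d_u-d_{u+1})\geq(2-O(\eta))\,\sigma Ng(x).
\]
The mirror image gives the same bound for $w(d_v-d_{v+1})$. Let $Z(F)=|F\cap[u]|-ku/n$. Then
\[
 \sum_{F\in\cA}Z(F)=\frac1n\sum_{i\leq u<j}(d_i-d_j)\geq\frac{n-u}n\,u(d_u-d_{u+1})+\frac un\,w(d_v-d_{v+1}).
\]
So, with $R=g(x)/G(x)$,
\begin{equation}\label{eq:Z}
 \mathbb E(Z\mid\cA)\geq(2-O(\eta))\,\sigma R.
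\end{equation}

Since $V$ is convex and $|V'|\leq M$, we have $\min\{|x|,M\}\leq R\leq M$. Therefore
\[
 \rho^2:=2\log\frac1{G(x)}=2V(x)+\log(K^2R^2)\leq\Big(1+\frac{2\pi}e+o(1)\Big)R^2\leq3.4R^2.
\]
A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM}, and $\operatorname{Var}Z\leq\sigma^2n/(n-1)$. So for $\lambda=\rho/\sigma=O(\eta)$ we have $\log\mathbb Ee^{\lambda Z}\leq(1+O(\eta))\sigma^2\lambda^2/2$. By Jensen's inequality,
\[
 \mathbb E(Z\mid\cA)\leq\frac1\lambda\log\frac{\mathbb Ee^{\lambda Z}}{G(x)}\leq(1+O(\eta))\sigma\rho\leq(1.85+O(\eta))\,\sigma R.
\]
This contradicts \eqref{eq:Z}.
\end{proof}

Now let $\cA$ be as in Theorem~\ref{thm:gauss}, and write $\alpha=G(x)$. The density of $\cN(\cA)$ is at least $G(x+\ell)$: this is trivial if $\cN(\cA)=\binom{[n]}k$, and follows from Lemma~\ref{lem:gauss} otherwise. So $\cN(\cA)\setminus\cA$ has density at least $(1-O(\eta))g(x)/\sigma$.

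Since $\sigma^2\geq k/8$, taking $c\leq\eta^2/100$ ensures that $|x|\leq M/2$. In this range $g(x)\sim\phi(x)$ and $G(-|x|)\sim\Phi(-|x|)$. The function $\phi\circ\Phi^{-1}$ is concave, is symmetric about $1/2$, and vanishes at $0$. Hence $g(x)\sim\phi(\Phi^{-1}(\alpha))$. Choosing first $\eta$ and then $c$ small enough proves the theorem.

\section{Concluding remarks}\label{sec:end}
We have not computed $k_0$, and we expect Theorems~\ref{thm:balls} and~\ref{thm:main} to hold for every $k$. The exchange lemma and the comparison in Section~\ref{sec:threshold} involve no asymptotics.

Two exact problems remain open. The first is to find the minimum of $|\cN(\cA)|$ in the middle layer at sizes strictly between those of two balls. Theorem~\ref{thm:main} gives the lower bound \eqref{eq:step} there, and Example~\ref{ex} shows that threshold families with $m\neq k$ must be taken into account. The second is to prove an exact result when $n\neq2k$. Lemma~\ref{lem:exchange} holds in every layer and for every increasing $b$. The difficulty is that the best value of $m$ changes with $|\cA|$, so the right function $b$ no longer comes from a single chain of threshold families.

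\begin{thebibliography}{99}
\bibitem{AK97} R.~Ahlswede, L.~H.~Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.
\bibitem{AK99} R.~Ahlswede, L.~H.~Khachatrian, A pushing-pulling method: new proofs of intersection theorems, Combinatorica 19 (1999), 1--15.
\bibitem{BP} C.~Bavard, P.~Pansu, Sur le volume minimal de $\mathbf R^2$, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 479--490.
\bibitem{BL} B.~Bollob\'as, I.~Leader, Isoperimetric problems for $r$-sets, Combin. Probab. Comput. 13 (2004), 277--279.
\bibitem{BKV} G.~P.~Bulgakov, A.~Kozachinskiy, M.~N.~Vyalyi, Uniform cross-$t$-intersecting families: proving Hirschorn's conjecture up to polynomial factor, arXiv:2102.10277.
\bibitem{CEK} D.~Christofides, D.~Ellis, P.~Keevash, An approximate isoperimetric inequality for $r$-sets, Electron. J. Combin. 20(4) (2013), P15.
\bibitem{DSV} V.~Diego, O.~Serra, L.~Vena, On a problem by Shapozenko on Johnson graphs, arXiv:1604.05084.
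\bibitem{Fr87} P.~Frankl, The shifting technique in extremal set theory, Surveys in Combinatorics 1987, Cambridge Univ. Press, 81--110.
\bibitem{FLST} P.~Frankl, S.~J.~Lee, M.~Siggers, N.~Tokushige, An Erd\H os--Ko--Rado theorem for cross $t$-intersecting families, J. Combin. Theory Ser. A 128 (2014), 207--249.
\bibitem{Ha66} L.~H.~Harper, Optimal numberings and isoperimetric problems on graphs, J. Combin. Theory 1 (1966), 385--393.
\bibitem{Ha99} L.~H.~Harper, On an isoperimetric problem for Hamming graphs, Discrete Appl. Math. 95 (1999), 285--309.
\bibitem{JLR} S.~Janson, T.~\L uczak, A.~Ruci\'nski, Random Graphs, Wiley, 2000.
\bibitem{LST} S.~J.~Lee, M.~Siggers, N.~Tokushige, AK-type stability theorems on cross $t$-intersecting families, European J. Combin. 82 (2019), 102993.
\bibitem{LWZZ} H.~Lin, G.~Wang, J.~Zhang, W.~Zhou, Large tight components and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.
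\bibitem{VM} V.~A.~Vatutin, V.~G.~Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, Theory Probab. Appl. 27 (1983), 734--743.
\bibitem{WF} Y.~Wu, L.~Feng, A complete solution to the Tokushige measure conjecture and its stability, arXiv:2608.29512.
\bibitem{ZW} H.~Zhang, B.~Wu, On a conjecture of Tokushige for cross-$t$-intersecting families, J. Combin. Theory Ser. B 171 (2025), 49--70.
\end{thebibliography}

\end{document}
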